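\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\D}{{\rm D}}
\newcommand{\DD}{{\rm D}^2}
\newcommand{\pa}{\partial}
\newcommand{\dv}{{\rm div}}
\newcommand{\umax}{u_{\max}}
\newcommand{\MAX}{{\rm MAX}(u)}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[A mass gap for static metrics]{A mass gap for three-dimensional static metrics with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borghini and Mazzieri proved that the largest surface gravity of a compact static vacuum metric with positive cosmological constant is at least $1$, with equality only for the de Sitter solution. We show that in dimension three this value is isolated: every other solution has a horizon with surface gravity larger than $21/20$. The proof rests on a sharp lower bound for the sectional curvature of the optical metric. The same bound shows that, except in the de Sitter solution, every horizon of largest surface gravity is a stable minimal surface. In particular, the uniqueness conjecture of Boucher, Gibbons and Horowitz holds when the horizon is unstable.
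\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and preliminaries.}
We study static vacuum solutions in three space dimensions, with cosmological constant normalized to $\Lambda=3$. A \emph{solution} is a triple $(M,g,u)$, where $(M,g)$ is a compact connected Riemannian $3$-manifold with nonempty boundary and $u$ is a smooth function with
\begin{equation}\label{eq:static}
\begin{cases}
u\,\Ric=\DD u+3u\,g & \text{in } M,\\
\Delta u=-3u & \text{in } M,\\
u>0 & \text{in } M\setminus\pa M,\\
u=0 & \text{on } \pa M.
\end{cases}
\end{equation}
Potentials that differ by a constant factor are identified. We write $\umax=\max_M u$ and $\MAX=\{u=\umax\}$. The following facts and terms are standard, see \cite[Section 2]{Amb} and \cite[Sections 1 and 2]{BM1}.

\begin{itemize}
\item The scalar curvature is $6$, and $g$ and $u$ are analytic in the interior.
\item The components of $\pa M$ are totally geodesic and are called \emph{horizons}. On each horizon $\Sigma$ the function $|\D u|$ is a positive constant, and
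\[
\kappa(\Sigma)=|\D u|_{|_\Sigma}\big/\umax
\]
is the \emph{surface gravity}. A horizon is of \emph{black hole type} if $\kappa(\Sigma)>\sqrt3$. The components of $M\setminus\MAX$ are called \emph{regions}.
\item If $K$ is the Gauss curvature of a horizon $\Sigma$ and $\nu$ is its unit normal, then $\Ric(\nu,\nu)=3-K$. The Jacobi operator of $\Sigma$ is therefore $L=-\Delta_\Sigma+K-3$. The horizon is \emph{stable} if the first eigenvalue of $L$ is nonnegative, and \emph{strictly stable} if it is positive.
\end{itemize}

We denote by $\kappa_*$ the largest surface gravity of a solution, and we call a horizon \emph{principal} if $\kappa(\Sigma)=\kappa_*$. Our starting point is the main theorem of \cite{BM1}, which holds in every dimension.

\begin{theorem}[{Borghini--Mazzieri \cite[Theorems 2.1 and 2.2]{BM1}}]\label{thm:BM}
In every region, the largest surface gravity is at least $1$, and it equals $1$ only for the de Sitter solution. In particular $\kappa_*>1$ for all other solutions.
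\end{theorem}

\subsection{The rotationally symmetric models.}
There are three families of models.

\begin{itemize}
\item \underline{de Sitter solution.} Here $M$ is the unit hemisphere and $u$ is the height function. The horizon is unstable, with area $4\pi$ and $\kappa=1$.
\item \underline{Schwarzschild--de Sitter solutions.} For $0<m<m_{\max}=3^{-3/2}$, let $r_-<r_+$ be the positive zeros of $f_m(r)=1-r^2-2m/r$. Then
\[
M=[r_-,r_+]\times\Sph^2,\qquad g=f_m^{-1}dr^2+r^2g_{\Sph^2},\qquad u=\sqrt{f_m}\,.
\]
The horizon $\{r=r_-\}$ is principal, strictly stable and of black hole type. The horizon $\{r=r_+\}$ is unstable, with surface gravity
\[
k_+(m)=\frac{r_+-m/r_+^{2}}{\sqrt{1-3m^{2/3}}}\,.
\]
The function $k_+$ extends to an increasing bijection $[0,m_{\max}]\to[1,\sqrt3]$.
\item \underline{Nariai solution.} Here $M=[0,\pi/\sqrt3]\times\Sph^2$, $g=dt^2+\frac13g_{\Sph^2}$ and $u=\sin(\sqrt3\,t)$. Both horizons have $K\equiv3$ and $\kappa=\sqrt3$.
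\end{itemize}

These models and their quotients are not the only solutions. Examples with arbitrarily many horizons are now known, see Ozuch \cite{Ozu} and McCormick \cite{McC}, and also LeFloch and Rozoy \cite{LR}. Whether $\kappa_*$ can approach $1$ therefore cannot be read off from the models.

\section{Statement of the main results}

\subsection{Improved lower bounds for the surface gravity.}
Our first result strengthens the inequality $\kappa_*>1$ by a definite amount, with no additional hypothesis.

\begin{theorem}\label{thm:gap}
Let $(M,g,u)$ be a solution to \eqref{eq:static}. If $\kappa_*\le 21/20$, then it is the de Sitter solution.
\end{theorem}

The main ingredient is the following sharp pointwise estimate.

\begin{theorem}\label{thm:hess}
Let $(M,g,u)$ be a solution to \eqref{eq:static}. Then every unit vector $\xi$ satisfies
\begin{equation}\label{eq:hess}
|\D u|^2+u^2\big(2\,\Ric(\xi,\xi)-3\big)\;\le\;\kappa_*^2\,\umax^2\,.
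\end{equation}
Equality holds for some $\xi$ at some interior point if and only if the solution is the de Sitter solution or is covered by the Nariai solution.
\end{theorem}

The left hand side of \eqref{eq:hess} is minus the sectional curvature of the plane $\xi^\perp$ in the optical metric $u^{-2}g$. So the theorem says that $u^{-2}g$ has sectional curvature at least $-\kappa_*^2\umax^2$. Averaging over $\xi$ gives $|\D u|^2+u^2\le\kappa_*^2\umax^2$, which is the estimate behind the inequality $\kappa_*\ge1$. Without averaging, one obtains at the points of $\MAX$ the stronger bound
\begin{equation}\label{eq:atmax}
\kappa_*^2\;\ge\;2\max_{|\xi|=1}\Ric(\xi,\xi)-3\;=\;3+\frac{2}{\umax}\max_{|\xi|=1}\DD u(\xi,\xi)\,.
\end{equation}

\subsection{Consequences for the virtual mass.}
Suppose that a region contains no horizon of black hole type. Following \cite{BM1}, its \emph{virtual mass} is the value of $k_+^{-1}$ at the largest surface gravity in the region. By Theorem \ref{thm:BM} this number is positive, except in the de Sitter solution. In the absence of black holes we can bound it away from zero.

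\begin{theorem}[Mass gap]\label{thm:mass}
Let $(M,g,u)$ be a solution to \eqref{eq:static} with no horizon of black hole type. Suppose that it is not the de Sitter solution and is not covered by the Nariai solution. Then $\MAX$ is finite, there is only one region, and its virtual mass is larger than $1/125$.
\end{theorem}

The hypothesis on black holes cannot be dropped, since the outer region of the Schwarzschild--de Sitter solution has virtual mass $m$. Thus the bound for a single region in Theorem \ref{thm:BM} admits no gap, but a small positive mass there forces a black hole elsewhere.

\subsection{Stability and area bounds.}

\begin{theorem}\label{thm:stable}
Let $(M,g,u)$ be a solution to \eqref{eq:static} other than the de Sitter solution, and let $\Sigma$ be a principal horizon. Then $\Sigma$ is stable, its Gauss curvature satisfies $K\ge\kappa_*^2$, and
\[
|\Sigma|\le 4\pi/3\,.
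\]
Unless the solution is covered by the Nariai solution, $\Sigma$ is strictly stable and $|\Sigma|<4\pi/3$.
\end{theorem}

Boucher, Gibbons and Horowitz \cite{BGH} conjectured that the de Sitter solution is the only simply connected solution with connected boundary. A connected boundary is automatically principal, so we obtain the following case of the conjecture.

\begin{corollary}\label{cor:nohair}
The de Sitter solution is the only solution to \eqref{eq:static} without stable horizons. In particular, it is the only solution whose boundary is connected and unstable.
\end{corollary}

\subsection{Comparison with known results.}
The sequels \cite{BM2,BCM} to \cite{BM1} prove area bounds in terms of the virtual mass, and uniqueness theorems when $\MAX$ separates $M$. If $\kappa_*\ge\sqrt3$, the area bound in Theorem \ref{thm:stable} follows from \cite[Theorem 1.4]{BM2}. If $\kappa_*<\sqrt3$, that theorem gives the larger bound $4\pi r_+^2$.

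Ambrozio \cite[Theorem C]{Amb} bounds a weighted mean of the areas by $4\pi/3$, for simply connected solutions other than de Sitter. Rocha de Farias \cite{Far} shows that every horizon is stable, except possibly one of largest area. His classification for connected boundary leaves open an unstable horizon of area less than $4\pi/3$, and Corollary \ref{cor:nohair} excludes this case. Under a rotational symmetry, the conjecture of \cite{BGH} follows from the rigidity of toric Einstein metrics on $\Sph^4$, see \cite{CD} and the references there. To our knowledge, Theorems \ref{thm:gap} and \ref{thm:hess} and the stability of principal horizons are new.

Several ingredients come from elsewhere. The Codazzi property in Lemma \ref{lem:codazzi} is known, see \cite[Lemma 2.2]{KS} and the references there. What we add is the sign of this tensor, and the model for that is the Hamilton--Ivey estimate for the Ricci flow in dimension three \cite{Ham,Ive}. The exponent $1/3$ in Section \ref{sec:stab} is the one familiar from the Weyl curvature of Einstein four-manifolds \cite{GL}. Section \ref{sec:gap} combines a comparison argument of Heintze--Karcher type \cite{HK} with a variant of the monotonicity formula of \cite[Section 5.2]{BM1}.

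Our results have three limitations.
\begin{itemize}
\item The constant $21/20$ is not claimed to be optimal. The models suggest that $\kappa_*<\sqrt3$ should already force the de Sitter solution, but we do not prove this.
\item The conjecture of \cite{BGH} remains open for strictly stable horizons.
\item We treat only dimension three. Theorem \ref{thm:stable} fails in every dimension $n\ge4$, since a suitably scaled product $\Sph^2_+\times\Sph^{n-2}$ is static with connected unstable boundary.
\end{itemize}

\section{A Codazzi tensor and its consequences}

From now on we normalize $u$ so that
\[
\max_{\pa M}|\D u|=1,\qquad\text{that is,}\qquad \umax=1/\kappa_*\,.
\]
We set
\[
\gamma=\tfrac12\big(1-|\D u|^2-3u^2\big),\qquad T=\gamma\, g-u\,\DD u,\qquad \tau={\rm tr}\,T,
\]
and in the interior of $M$ we set
\[
X=\frac{\D u}{u},\qquad \Psi=\frac{1-u^2-|\D u|^2}{u^2}\,.
\]
Symmetric tensors are identified with endomorphisms. Inequality \eqref{eq:hess} is equivalent to $T\ge0$. From \eqref{eq:static} we get
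\begin{gather}
\tau=3\gamma+3u^2=\tfrac32u^2\Psi,\qquad \gamma=u^2\big(\tfrac\Psi2-1\big),\qquad \Ric=\big(2+\tfrac\Psi2\big)g-\frac{T}{u^2}\,,\label{eq:alg}\\
\D\tau=(3T-\tau g)X,\qquad \D X=\frac{\gamma g-T}{u^2}-X\otimes X\,.\label{eq:dtau}
\end{gather}
The sectional curvature of the plane orthogonal to a unit vector $\xi$ is
\begin{equation}\label{eq:sec}
{\rm sec}(\xi^\perp)=3-\Ric(\xi,\xi)=\frac{T(\xi,\xi)-\gamma}{u^2}\,.
\end{equation}

\subsection{Computations via Simons' formula.}

\begin{lemma}\label{lem:codazzi}
The tensor $T$ is a Codazzi tensor, that is, $\D_kT_{ij}=\D_jT_{ik}$.
\end{lemma}

\begin{proof}
In dimension three, with scalar curvature $6$, the Ricci identity reads
\[
\D_k u_{ij}-\D_j u_{ik}=-(R_{ij}-3g_{ij})u_k+(R_{ik}-3g_{ik})u_j-g_{ij}R_{kl}u_l+g_{ik}R_{jl}u_l\,.
\]
By \eqref{eq:static} we have $u(R_{ij}-3g_{ij})=u_{ij}$ and $\gamma_k=-uR_{kl}u_l$. Multiplying by $u$ therefore gives
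\[
u\,(\D_k u_{ij}-\D_j u_{ik})=-u_{ij}u_k+u_{ik}u_j+g_{ij}\gamma_k-g_{ik}\gamma_j\,,
\]
which is the claim.
\end{proof}

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $T$. They are continuous on $M$. The next identity provides smooth upper barriers for $\lambda_1$.

\begin{proposition}\label{pro:barrier}
Let $x$ be an interior point, and let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $T$ at $x$. There is a smooth function $\phi\ge\lambda_1$, defined near $x$, with $\phi(x)=\lambda_1(x)$ and
\begin{equation}\label{eq:barrier}
\Delta\phi=\big\langle 3X-4X_1e_1,\D\phi\big\rangle-\frac{2}{u^2}(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)\qquad\text{at }x.
\end{equation}
\end{proposition}

\begin{proof}
All computations are at $x$. Put $\delta_j=\lambda_j-\lambda_1$ and $\sigma=\delta_2+\delta_3=\tau-3\lambda_1$. By \eqref{eq:dtau} we have $\tau_1=-\sigma X_1$. Differentiating \eqref{eq:dtau} and using Lemma \ref{lem:codazzi}, we get
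\[
\DD\tau(e_1,e_1)=3(\D_XT)_{11}+2\sigma X_1^2+\frac{\sigma(\lambda_1-\gamma)}{u^2}\,.
\]
Simons' formula for Codazzi tensors states that
\[
(\Delta T)_{11}=\DD\tau(e_1,e_1)-{\rm sec}(e_1,e_2)\,\delta_2-{\rm sec}(e_1,e_3)\,\delta_3\,.
\]
By \eqref{eq:sec}, the two curvature terms add up to
\[
-\frac{(\lambda_3-\gamma)\delta_2+(\lambda_2-\gamma)\delta_3}{u^2}=-\frac{2\delta_2\delta_3+\sigma(\lambda_1-\gamma)}{u^2}\,.
\]
Hence
\begin{equation}\label{eq:simons}
(\Delta T)_{11}=3(\D_XT)_{11}+2\sigma X_1^2-\frac{2\delta_2\delta_3}{u^2}\,.
\end{equation}

Choose a unit vector field $\xi$ near $x$ such that, at $x$,
\[
\xi=e_1,\qquad \D_1\xi=0,\qquad \D_2\xi=X_1e_2,\qquad \D_3\xi=X_1e_3\,.
\]
Set $\phi=T(\xi,\xi)$, so that $\phi\ge\lambda_1$ with equality at $x$. Then $\phi_k=\D_kT_{11}$. Since $\langle\xi,\Delta\xi\rangle=-|\D\xi|^2=-2X_1^2$, we also have
\[
\Delta\phi=(\Delta T)_{11}+4X_1(\D_2T_{12}+\D_3T_{13})+2\sigma X_1^2\,.
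\]
Lemma \ref{lem:codazzi} gives $\D_2T_{12}+\D_3T_{13}=\tau_1-\phi_1=-\sigma X_1-\phi_1$. Substituting this and \eqref{eq:simons}, the terms $\sigma X_1^2$ cancel and \eqref{eq:barrier} follows.
\end{proof}

\subsection{Proof of inequality \eqref{eq:hess}.}

\begin{proposition}\label{pro:pos}
We have $T\ge0$ on $M$. Moreover, either $T>0$ in the interior of $M$, or $T$ has rank at most one everywhere.
\end{proposition}

\begin{proof}
Suppose that a smooth function $\psi$ touches $\lambda_1$ from below at an interior point. Then it also touches $\phi$ from below, so \eqref{eq:barrier} gives $\Delta\psi\le3|X||\D\psi|$ at that point. Hopf's barriers $c+\varepsilon e^{-Ad^2}$, where $d$ is the distance from an interior point and $A$ is large, satisfy the opposite strict inequality on a small annulus around that point. Hopf's proof of the Strong Minimum Principle therefore applies to $\lambda_1$, as in \cite{Cal}. It shows that $\lambda_1$ is constant if it attains its minimum in the interior.

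On $\pa M$ we have $T=\frac12(1-|\D u|^2)g$. This is nonnegative, and it vanishes on the principal horizons. Hence $\min_M\lambda_1=0$, and either $\lambda_1>0$ in the interior or $\lambda_1\equiv0$. In the second case each barrier $\phi$ has a minimum at $x$. Then \eqref{eq:barrier} gives $\lambda_2\lambda_3\le0$, so that $\lambda_2=0$.
\end{proof}

This proves \eqref{eq:hess}. The equality case is treated in Section \ref{sec:stab}. The sign of $T$ also yields two monotone quantities along the gradient lines of $u$.

\begin{lemma}\label{lem:mono}
In the interior of $M$ we have
\[
\langle\D\Psi,\D u\rangle\le0,\qquad \langle\D(u^3\Psi),\D u\rangle\ge0,\qquad \Psi\ge\kappa_*^2-1\,.
\]
The function $\Psi$ extends smoothly to the principal horizons, and it tends to $+\infty$ at the other horizons.
\end{lemma}

\begin{proof}
From \eqref{eq:alg} and \eqref{eq:dtau} we get $\D(u^3\Psi)=2T\,\D u$ and $u^3\D\Psi=2(T-\tau g)\D u$. Since $0\le T\le\tau g$, the first two inequalities follow.

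An ascending gradient line stays in a compact subset of the interior, so it accumulates at a critical point $q$ of $u$. Along this line $\Psi$ does not increase, and $\Psi(q)=u(q)^{-2}-1\ge\kappa_*^2-1$. This gives the third inequality.

Finally, $\DD u=0$ on $\pa M$. Hence $1-|\D u|^2$ vanishes to second order on the principal horizons, while it is positive on the others.
\end{proof}

\section{Stability of the principal horizons}\label{sec:stab}

In this section the solution is not the de Sitter solution, and $\Sigma$ is a principal horizon. By Theorem \ref{thm:BM} and Lemma \ref{lem:mono}, we have $\Psi\ge\kappa_*^2-1>0$.

\subsection{A Hessian inequality on the horizon.}
We write $\nabla$ for the connection of $\Sigma$ and of its parallel surfaces.

\begin{proposition}\label{pro:horizon}
On $\Sigma$ we have $K=1+\Psi$, and the function $\rho=(K-1)^{-1/3}$ satisfies
\begin{equation}\label{eq:rho}
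\nabla^2\rho\;\le\;\tfrac12(K-3)\,\rho\;g_\Sigma\,.
\end{equation}
If $T$ has rank at most one everywhere, then \eqref{eq:rho} is an equality.
\end{proposition}

\begin{proof}
Let $t$ be the distance from $\Sigma$, let $\nu=\pa_t$, and let $A=\D\nu$. Let $e_a$ be a local orthonormal frame of $\Sigma$, extended by parallel transport along the normal geodesics. Put
\[
f=T(\nu,\nu),\qquad \omega_a=T(\nu,e_a),\qquad h_{ab}=T(e_a,e_b)\,.
\]
Lemma \ref{lem:codazzi} gives
\begin{equation}\label{eq:ode}
\pa_t\omega_a=\nabla_af-2A_{ab}\omega_b\,,\qquad \pa_th_{ab}=\nabla_a\omega_b-A_{ac}h_{cb}+fA_{ab}\,.
\end{equation}
We have $u=t+O(t^3)$, $A=O(t)$ and $T=O(t^2)$. All these quantities are smooth up to $\Sigma$, so the expansions may be differentiated. The first equation in \eqref{eq:ode} gives $\omega=O(t^3)$, and then the second gives $h=O(t^4)$. In the rest of the proof $\Psi$ denotes the restriction to $\Sigma$. By \eqref{eq:alg},
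\[
f=\tau-{\rm tr}\,h=\tfrac32\Psi\,t^2+O(t^3)\,,
\]
and therefore $\Ric=(2+\frac\Psi2)g-\frac32\Psi\,\nu\otimes\nu$ along $\Sigma$. Thus $K=1+\Psi$, and every plane containing $\nu$ has sectional curvature $1-\Psi/2$.

The Riccati equation now gives $A_{ab}=(\frac\Psi2-1)\,t\,\delta_{ab}+O(t^2)$. Inserting this in \eqref{eq:ode}, we obtain
\[
\omega=\frac{t^3}{2}\,\nabla\Psi+O(t^4),\qquad h=\frac{t^4}{8}\Big[\nabla^2\Psi+\tfrac32\Psi(\Psi-2)\,g_\Sigma\Big]+O(t^5)\,.
\]
Let $e$ be a unit vector tangent to $\Sigma$. Since $\Psi=\rho^{-3}$, we find
\begin{align*}
f\,h(e,e)-\omega(e)^2&=\frac{3\Psi}{16}\Big[\nabla^2\Psi(e,e)-\frac{4(\nabla_e\Psi)^2}{3\Psi}+\frac32\Psi(\Psi-2)\Big]t^6+O(t^7)\\
&=\frac{9}{16\rho^{7}}\Big[\frac12(K-3)\rho-\nabla^2\rho(e,e)\Big]t^6+O(t^7)\,.
\end{align*}
The left hand side is a principal minor of $T$. It is nonnegative by Proposition \ref{pro:pos}, and it vanishes if $T$ has rank at most one.
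\end{proof}

\subsection{The case of equality.}
We use three known results.
\begin{itemize}
\item[(a)] A conformal Killing field $Z$ on a closed surface satisfies $\int\langle Z,\nabla K\rangle=0$. This is the Kazdan--Warner identity, see \cite{BE}.
\item[(b)] Shen's identity (\cite{Shen}, \cite[Proposition 4.1]{BM1}) states that
\[
\dv\big(u^{-1}\D(|\D u|^2+u^2)\big)=2u\,|E|^2,\qquad\text{where } E=\Ric-2g\,.
\]
\item[(c)] An orientable solution with $|E|^2\le6$ is the de Sitter solution or is covered by the Nariai solution \cite[Theorem A]{Amb}.
\end{itemize}

\begin{proposition}\label{pro:nariai}
If equality holds in \eqref{eq:rho} on all of $\Sigma$, then the solution is covered by the Nariai solution.
\end{proposition}

\begin{proof}
The field $\nabla\rho$ is conformal Killing, and $\nabla K=-3\rho^{-4}\nabla\rho$. By (a), $\rho$ is constant. Hence $K\equiv3$, that is, $\Psi\equiv2$ on $\Sigma$.

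For small $\varepsilon>0$, let $C$ be the component of $\{u\le\varepsilon\}$ that contains $\Sigma$. It is foliated by gradient lines issuing from $\Sigma$, so $0<\Psi\le2$ on $C$ by Lemma \ref{lem:mono}. From \eqref{eq:alg} and $T\ge0$ we get
\[
|E|^2=\frac{|T|^2}{u^4}-\frac34\Psi^2\le\frac32\Psi^2\,.
\]
Since $|\D u|^2+u^2=1-u^2\Psi$, identity (b) becomes
\[
\dv(u^3\D\Psi)=u^3\big(6\Psi-2|E|^2\big)\ge3u^3\Psi(2-\Psi)\ge0\qquad\text{on }C.
\]
The outward flux of $u^3\D\Psi$ is zero on $\Sigma$, and it is nonpositive on $C\cap\{u=\varepsilon\}$ by Lemma \ref{lem:mono}. Therefore $\Psi\equiv2$ and $|E|^2\equiv6$ on $C$. By analyticity $|E|^2\equiv6$ on $M$. We conclude by applying (c) to $M$, or to its orientable double cover.
\end{proof}

\subsection{Proof of Theorems \ref{thm:hess} and \ref{thm:stable}.}

\begin{proof}[End of the proof of Theorem \ref{thm:hess}]
Suppose that equality holds in \eqref{eq:hess} at an interior point. By Proposition \ref{pro:pos}, $T$ has rank at most one everywhere. If the solution is not the de Sitter solution, Propositions \ref{pro:horizon} and \ref{pro:nariai} show that it is covered by the Nariai solution. Conversely, equality holds for every $\xi$ in the de Sitter solution, and for $\xi$ tangent to the spheres in the Nariai solution.
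\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We have $K=1+\Psi\ge\kappa_*^2$. The trace of \eqref{eq:rho} gives
\begin{equation}\label{eq:Lrho}
L\rho=-\Delta_\Sigma\rho+(K-3)\rho\ge0\,.
\end{equation}
Let $\varphi>0$ be a first eigenfunction of $L$, with eigenvalue $\lambda$. Then $\lambda\int_\Sigma\varphi\rho=\int_\Sigma\varphi\,L\rho\ge0$, so $\Sigma$ is stable. Testing $L$ on constants and using the Gauss--Bonnet Theorem, we get
\[
(3+\lambda)\,|\Sigma|\le\int_\Sigma K\,d\sigma\le4\pi\,.
\]
If $\lambda=0$, then $L\rho\equiv0$. In that case \eqref{eq:rho} is an equality, and Proposition \ref{pro:nariai} applies.
\end{proof}

\section{The gap for the surface gravity}\label{sec:gap}

We compare two estimates for the weighted volume
\[
3\int_Mu\,d\mu=\int_{\pa M}|\D u|\,d\sigma\,,
\]
which equals $4\pi$ for the de Sitter solution. The upper bound comes from a principal horizon, and the lower bound comes from a maximum point of $u$.

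\begin{remark}
Some global input of this kind is needed. On $[r_-,r_+]\times\Sph^1\times[0,\pi]$, the metric $f_m^{-1}dr^2+f_m\,d\varphi^2+r^2d\theta^2$ and the potential $u=r\sin\theta$ satisfy the static equations. They have $T\ge0$ and $\kappa_*=1/r_+$, which tends to $1$ as $m\to0$. They fail to be solutions only because of a conical singularity along $\{r=r_-\}$ or $\{r=r_+\}$.
\end{remark}

\subsection{An upper bound for the weighted volume.}

\begin{proposition}\label{pro:upper}
Every solution other than the de Sitter solution satisfies
\[
3\int_Mu\,d\mu\;\le\;0.825\cdot4\pi\,.
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be a principal horizon. Since $\pa M$ is totally geodesic, each interior point is joined to $\Sigma$ by a minimizing normal geodesic that meets $\pa M$ only at its foot. For $x\in\Sigma$, let $\ell(x)$ be the cut time of the normal geodesic from $x$. Let $U(t)$ be the value of $u$ along this geodesic, and let $J(t)$ be the Jacobian of the normal exponential map. Then
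\[
3\int_Mu\,d\mu=\int_\Sigma V\,d\sigma,\qquad V(x)=3\int_0^{\ell(x)}UJ\,dt\,.
\]
We will show that $V(x)\le B(K(x))$, where
\[
B(K)=0.825\,K-0.1\,(K-3)(K-1)^{-1/3},\qquad K>1\,.
\]
This is enough. Indeed $\int_\Sigma K\,d\sigma\le4\pi$, and integrating \eqref{eq:Lrho} gives $\int_\Sigma(K-3)(K-1)^{-1/3}d\sigma\ge0$.

\smallskip
\emph{Step 1: comparison along one geodesic.} Fix $x$, and fix $k>0$ with $k^2\ge K(x)$. Throughout, $0<t<\ell(x)$. From $T\le\tau g$ we get $u\,\DD u\ge-(1-|\D u|^2)g$, and hence
\[
UU''+1-U'^2\ge0\,.
\]
Therefore $\Theta=(1-U'^2)/U^2$ is nonincreasing as long as $U'>0$. Since $U=t-K(x)t^3/6+O(t^4)$, we have $\Theta(0^+)=K(x)$. So $U''\ge-\Theta U\ge-k^2U$ as long as $U'>0$, and Sturm comparison gives
\begin{equation}\label{eq:Y}
Y:=U'/U\;\ge\;Y_0:=k\cot(kt)\qquad\text{for } t\le\pi/(2k).
\end{equation}

The Ricci curvature in the direction of the geodesic is $3+U''/U$. Hence $H=J'/J$ satisfies $H'\le-H^2/2-3-U''/U$, with $H(0)=0$. Put $F=(UJ)^{1/3}$ and $R=F'/F=(Y+H)/3$. Then
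\begin{equation}\label{eq:R}
R'\le-1-R^2-\tfrac12(Y-R)^2\,.
\end{equation}
To build a model, let $j$ solve $j''=\frac12(k^2-3)j$ with $j(0)=1$ and $j'(0)=0$. Set
\[
F_0=\big(j^2\sin(kt)/k\big)^{1/3},\qquad R_0=F_0'/F_0=\tfrac13\big(Y_0+2j'/j\big)\,.
\]
The pair $(R_0,Y_0)$ satisfies \eqref{eq:R} with equality.

Let $t_1\le\pi/(2k)$ be such that $j>0$ and $j'/j\le Y_0$ on $(0,t_1]$. Then $R_0\le Y_0$ there. Using \eqref{eq:Y}, we obtain on this interval
\[
R'\le G(t,R),\qquad R_0'=G(t,R_0),\qquad G(t,z)=-1-z^2-\tfrac12(Y_0-z)_+^2\,.
\]
Both $R$ and $R_0$ equal $1/(3t)+O(t)$, and $\pa_zG=Y_0-3z=O(t)$ for $z$ between them. Gronwall's inequality gives $R\le R_0$, and hence $F\le F_0$, for $t\le t_1$.

For $t\ge t_1$ we use only $F''+F\le0$, which follows from \eqref{eq:R}. It gives
\[
F\le\bar F:=F_0(t_1)\big[\cos(t-t_1)+R_0(t_1)\sin(t-t_1)\big],
\]
and it shows that $\ell(x)$ does not exceed the first zero of $\bar F$ after $t_1$. Integrating, we find
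\begin{equation}\label{eq:V}
V(x)\le3\int_0^{t_1}F_0^3\,dt+3F_0^3(t_1)\,\Gamma\big(R_0(t_1)\big),\qquad \Gamma(q)=\tfrac23(1+q^2)^{3/2}+q+\tfrac23q^3 .
\end{equation}
Since $F_0''+F_0\le0$, we also have $F_0\le\bar F$ on $(0,t_1]$. Integrating $\bar F^3$ between two consecutive zeros gives the simpler bound
\begin{equation}\label{eq:V2}
V(x)\le4F_0^3(t_1)\big(1+R_0^2(t_1)\big)^{3/2}.
\end{equation}

\smallskip
\emph{Step 2: the case $K=K(x)\ge3$.} Take $k^2=K$ and $t_1=1/k$, and put $s=(K-3)/(2K)\in[0,\frac12)$. Then $j=\cosh(\sqrt s\,kt)$. The choice of $t_1$ is admissible, because $j'/j\le sk<k\cot1\le Y_0$ on $(0,t_1]$. Formula \eqref{eq:V2} reads
\[
\frac{V(x)}{K}\le\frac{4\sin1}{27}\,\cosh^2\!\sqrt s\,\Big[3-6s+\big(\cot1+2\sqrt s\tanh\sqrt s\big)^2\Big]^{3/2}.
\]
For $0\le s\le\frac12$ we have
\[
\cosh^2\!\sqrt s\le e^s,\qquad \sqrt s\tanh\sqrt s\le s-\tfrac{s^2}{4},\qquad e^{-2s/3}\ge1-\tfrac{2s}3+\tfrac{s^2}6\,.
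\]
Since $\cot1<0.643$, the square bracket is at most
\[
3.414-3.428\,s+3.357\,s^2-1.875\,s^3\;\le\;3.414\big(1-\tfrac{2s}3+\tfrac{s^2}6\big)\;\le\;3.414\,e^{-2s/3}.
\]
The first inequality holds because the quadratic $1.152-2.788s+1.875s^2$ has no real roots. Hence
\[
V(x)\le\tfrac{4\sin1}{27}\,(3.414)^{3/2}K<0.79\,K\,.
\]
On $[3,\infty)$, the function $(K-3)K^{-1}(K-1)^{-1/3}$ attains its maximum at $K=6+3\sqrt3$, and this maximum is less than $0.34$. Thus $B(K)\ge0.791K\ge V(x)$.

\smallskip
\emph{Step 3: the case $1<K(x)\le3$.} Take $K(x)\le k^2\le3$ with $k^2\ne2$, and take $t_1=\pi/(2k)$. Put $w=\sqrt{(3-k^2)/2}$ and $\theta=wt_1<\pi/2$. Then $j=\cos(wt)$, so $t_1$ is admissible, and \eqref{eq:V} reads
\begin{equation}\label{eq:V3}
V(x)\le\frac3{2k^2}+\frac{k-2w\sin2\theta}{2k(k^2-2)}+\frac{3\cos^2\theta}{k}\,\Gamma\Big(-\frac23w\tan\theta\Big).
\end{equation}
We split $(1,3]$ into six intervals, and we take $k^2$ to be the right endpoint of the interval containing $K(x)$. The table gives the right hand side of \eqref{eq:V3}, rounded up, and a lower bound for $B$ on the interval.
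\[
\begin{array}{c|cccccc}
K(x) & (1,1.5] & (1.5,1.8] & (1.8,2.1] & (2.1,2.4] & (2.4,2.7] & (2.7,3]\\ \hline
V(x)\le & 1.22 & 1.39 & 1.57 & 1.77 & 1.96 & 2.16\\
B\ge & 1.228 & 1.42 & 1.61 & 1.81 & 2.03 & 2.25
\end{array}
\]
The last five bounds for $B$ come from the left endpoints, since $B$ is increasing on $[1.5,3]$. On $(1,1.5]$, the arithmetic--geometric mean inequality gives
\[
B(K)\ge0.825+0.825(K-1)+0.15(K-1)^{-1/3}\ge0.825+4\,(0.825\cdot0.05^3)^{1/4}>1.228\,.
\]
So $V(x)\le B(K(x))$ in all cases.
\end{proof}

\subsection{A monotonicity formula.}
Let $\bar u=\min\{u,1/\sqrt2\}$ and $\bar\Psi=\min\{\Psi,0.251\}$, and define
\[
W=\big(1-(1+\bar\Psi)\bar u^2\big)^{-\frac{3}{2(1+\bar\Psi)}}=\exp\bigg(\frac32\int_0^{\bar u^2}\frac{dz}{1-(1+\bar\Psi)z}\bigg).
\]
By Lemma \ref{lem:mono}, $W$ is Lipschitz on $M$. It equals $1$ on $\pa M$.

\begin{lemma}\label{lem:flux}
We have $\dv(W\,\D u)\le0$ almost everywhere.
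\end{lemma}

\begin{proof}
The second expression for $W$ shows that it is nondecreasing in $\bar\Psi$. Moreover $\langle\D\bar\Psi,\D u\rangle\le0$ by Lemma \ref{lem:mono}. Hence, where $u<1/\sqrt2$,
\[
\frac{\dv(W\D u)}{W}\le-3u+\frac{3u\,|\D u|^2}{1-(1+\bar\Psi)u^2}\le0\,,
\]
because $|\D u|^2=1-(1+\Psi)u^2$ and $\bar\Psi\le\Psi$. Where $u>1/\sqrt2$, the fraction on the right is absent.
\end{proof}

\subsection{Proof of Theorems \ref{thm:gap} and \ref{thm:mass}.}
In view of Proposition \ref{pro:upper}, Theorem \ref{thm:gap} is a consequence of the following statement.

\begin{proposition}\label{pro:lower}
If $\kappa_*\le21/20$, then $3\int_Mu\,d\mu\ge0.828\cdot4\pi$.
\end{proposition}

\begin{proof}
Let $a=\umax\in[20/21,1]$, and let $p\in\MAX$. By \eqref{eq:atmax}, $\DD u$ is negative definite at $p$. Hence the level sets of $u$ near $p$ are spheres, and their points flow to $p$ along the gradient of $u$.

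We move one of these spheres downward with the field $-\D u/|\D u|^2$. By Lemma \ref{lem:mono}, along this flow
\[
u^3\Psi\le(u^3\Psi)(p)=a-a^3,\qquad\text{that is,}\qquad u\,|\D u|^2\ge(u-u^3)-(a-a^3)\,.
\]
The right hand side of the second inequality is positive for $1/\sqrt2\le u<a$. So the flow continues down to the level $1/\sqrt2$. It produces a smooth sphere $S\subset\{u=1/\sqrt2\}$ that bounds a ball $\Omega$ containing $p$. On $S$ we have
\[
0\le\Psi\le2^{3/2}(a-a^3)\le2^{3/2}\cdot\tfrac{820}{9261}<0.251,\qquad |\D u|^2=\tfrac12(1-\Psi)\,.
\]
The Divergence Theorem on $M\setminus\Omega$ and Lemma \ref{lem:flux} give
\begin{equation}\label{eq:flux}
3\int_Mu\,d\mu=\int_{\pa M}|\D u|\,d\sigma\ge\int_SW|\D u|\,d\sigma\,.
\end{equation}

We now compare $W|\D u|$ with the Gauss curvature $K_S$ of $S$. Let $\nu=\D u/|\D u|$ and $z=T(\nu,\nu)$. On $S$ we have $\gamma=\Psi/4-1/2$ and $0\le z\le\tau=3\Psi/4$. The trace of $\DD u$ on $TS$ is $-\sqrt2\,(1+\Psi/4-z)$, and its determinant is at most the square of half this trace. The Gauss equation and \eqref{eq:sec} therefore give
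\begin{align*}
|\D u|^2K_S&\le(1-\Psi)\Big(z+\frac12-\frac\Psi4\Big)+\frac12\Big(1+\frac\Psi4-z\Big)^2\\
&=1-\frac\Psi2+\frac9{32}\Psi^2-z\Big(\frac54\Psi-\frac z2\Big)\;\le\;1-0.429\,\Psi\;\le\;e^{-0.429\,\Psi}.
\end{align*}
On the other hand, on $S$,
\[
W|\D u|^3=\exp\Big(-\Psi\cdot\frac{3}{2(1+\Psi)}\log\frac2{1-\Psi}\Big)\ge e^{-1.178\,\Psi}.
\]
Here we used that $\frac{3}{2(1+\Psi)}\log\frac2{1-\Psi}$ is increasing on $[0,0.251]$ and is less than $1.178$ at the right endpoint. Since $(1.178-0.429)\cdot0.251<0.188$, it follows that
\[
W|\D u|\;\ge\; e^{-0.188}\,\frac{e^{-0.429\,\Psi}}{|\D u|^{2}}\;\ge\; e^{-0.188}K_S\qquad\text{on }S.
\]
We have $e^{-0.188}>0.828$ and $\int_SK_S\,d\sigma=4\pi$, so the claim follows from \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
By assumption $\kappa_*\le\sqrt3$, and by Theorem \ref{thm:hess} the inequality in \eqref{eq:atmax} is strict. Hence $\DD u$ is negative definite at every point of $\MAX$. So $\MAX$ is finite and its complement is connected. The virtual mass of this single region is $k_+^{-1}(\kappa_*)$, and $\kappa_*>21/20$ by Theorem \ref{thm:gap}. For $m=1/125$ we have $r_+<0.992$, so that
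\[
k_+(1/125)<\frac{0.984}{\sqrt{0.88}}<\frac{21}{20}\,.
\]
Since $k_+$ is increasing, the virtual mass is larger than $1/125$.
\end{proof}

\end{document}
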